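\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}

\title[Secant varieties of simplicial embeddings]{Secant varieties of simplicial embeddings via division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khadam, Micha\l ek and Zwiernik proved that the secant variety of the embedding defined by a labelled simplicial complex is the product of an affine space and a toric cone. We give a short proof in which their cumulant computation is replaced by a degree bound for remainders modulo a quadratic polynomial. The tangential variety is the case of a double root. For Segre-Veronese varieties we then recover the classification of Gorenstein and $\Q$-Gorenstein secants from one numerical criterion, and find the singular locus by one exchange of basis vectors.
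\end{abstract}

\maketitle

\section{Introduction}

Partially symmetric tensors of rank one form a \emph{Segre-Veronese variety}, and the closure of the union of its chords is its \emph{secant variety}. The first of these varieties is parameterized by monomials and the second by sums of two monomials, so there is no evident reason for the second to have a toric structure. It is known to be normal \cite{Ver}, and its ideal was determined by Raicu using representation theory \cite{Rai}.

A toric structure was found with tools from statistics. Sturmfels and Zwiernik \cite{SZ} showed that the tangential variety of $(\PP^1)^n$ is toric in cumulant coordinates. Micha\l ek, Oeding and Zwiernik \cite{MOZ} designed other cumulants which do the same for the secant variety of a Segre product. Their method was carried over to Segre-Veronese varieties in \cite{MPS}, and to Grassmannians and related homogeneous spaces in \cite{MM}; see also \cite{CCMRZ}. Khadam, Micha\l ek and Zwiernik \cite{KMZ} then attached an embedding $V_\Delta$ of $\C^n$ to every labelled simplicial complex $\Delta$. Their main theorem \cite[Theorem 2.8]{KMZ} states that
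\[
\sigma_2(V_\Delta)\;\cong\;\C^n\times\widehat T_\Delta
\]
for an explicit toric cone $\widehat T_\Delta$. They used it to classify the ($\Q$-)Gorenstein secants of Segre-Veronese varieties and to describe the singular locus.

The product decompositions in \cite{MOZ,MM,MPS,KMZ} all rest on one computation, \cite[Lemma 3.1]{MOZ}. One defines central moments by an alternating sum over subsets and evaluates them on the secant variety. One then defines cumulants by an alternating sum over interval partitions and evaluates these through a convolution identity. A final change of parameters makes the answer monomial.

Our proof, given in Theorem~\ref{main}, needs neither the alternating sums nor their evaluation. We restrict the embedding to a line and divide by $s^2-s-\lambda$. For $d\geq2$, the constant term of the remainder of $s^d$ is $\lambda$ plus higher powers of $\lambda$ with exponent at most $d/2$. This bound alone forces the required change of coordinates to exist. The same change of coordinates handles the tangential variety; see Theorem~\ref{tangent}.

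Several ingredients come from the earlier work. Centering at the mean and using triangular automorphisms are ideas of \cite{SZ,MOZ}. Our parameters are, up to sign, those which appear in the last step of \cite{MOZ,MPS,KMZ}, and the value $\lambda=-1/4$ for the tangential variety occurs in \cite{MPS}. The simplification comes from starting with these parameters and using the degree bound.

We also shorten the proofs of the applications. Here we keep the strategy of \cite{MOZ,KMZ}, which is to apply the standard toric criteria to the facets of a cone. The long case distinctions of \cite{KMZ} are replaced by repeated use of the linear identity \eqref{identity}. No result of the papers mentioned above is used in our proofs.

Section~\ref{sec:main} contains the complete proof of the main theorem. Section~\ref{sec:SV} describes the cone attached to a Segre-Veronese variety. The ($\Q$-)Gorenstein cases are classified in Section~\ref{sec:gor}; see Theorem~\ref{list}. The singular locus is found in Section~\ref{sec:locus}; see Theorem~\ref{locus}.

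\section{Secant varieties, simplicial complexes and remainders}\label{sec:main}

\subsection{Simplicial embeddings and their toric varieties}

Let $\Delta$ be a finite simplicial complex whose vertices carry the labels $1,\dots,n$. Every label is used, and labels may repeat. We record a simplex by the vector $\alpha\in\N^n$ that counts its labels, and we identify simplices with the same vector. Thus $\Delta$ becomes a finite subset of $\N^n$ which contains the unit vectors and satisfies
\begin{equation}\label{down}
\alpha\in\Delta,\quad \beta\in\N^n,\quad \beta\leq\alpha\text{ coordinatewise}
\qquad\Longrightarrow\qquad \beta\in\Delta .
\end{equation}
Write $|\alpha|=\sum_i\alpha_i$ and $\Delta_{\geq2}=\{\alpha\in\Delta:|\alpha|\geq2\}$. The variety $V_\Delta$ is the image of
\[
e:\C^n\to\C^N=\C^n\times\C^{\Delta_{\geq2}},\qquad e(t)=(t^\alpha)_{\alpha\in\Delta\setminus\{0\}} .
\]
We have dropped the constant coordinate of the empty simplex. The \emph{secant variety} $\sigma_2(V_\Delta)$ is the closure of the set of points $\pi e(t)+(1-\pi)e(u)$, where $\pi\in\C$ and $t,u\in\C^n$. The \emph{tangential variety} is the closure of the union of the tangent lines. Finally, let
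\[
T_\Delta=\overline{\{(w^\alpha)_{\alpha\in\Delta_{\geq2}}: w\in\C^n\}},\qquad
\widehat T_\Delta=\overline{\{(\lambda w^\alpha)_{\alpha\in\Delta_{\geq2}}: w\in\C^n,\ \lambda\in\C\}} .
\]
These are the toric variety of $\Delta$ and the affine cone over it. They need not be normal.

\subsection{Division by a quadratic polynomial}

For $\lambda\in\C$ and $g\in\C[s]$, let $L_\lambda(g)$ be the constant term of the remainder of $g$ modulo $s^2-s-\lambda$. We apply this linear functional to each coordinate of $e$ along a line:
\[
\psi(m,w,\lambda)=L_\lambda\bigl(e(m+sw)\bigr),\qquad m,w\in\C^n .
\]
This defines a polynomial map $\psi:\C^{2n+1}\to\C^N$.

\begin{lem}\label{param}
The closure of the image of $\psi$ is $\sigma_2(V_\Delta)$.
\end{lem}

\begin{proof}
We may restrict to the dense set where $s^2-s-\lambda$ has distinct roots $q$ and $p=1-q$. The remainder of $g$ is then its linear interpolant at $p$ and $q$. Evaluating at $s=0$ gives
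\begin{equation}\label{chord}
\psi(m,w,\lambda)=\pi\, e(m+pw)+(1-\pi)\,e(m+qw),\qquad \pi=\frac{q}{2q-1}.
\end{equation}
As $q$ runs through $\C\setminus\{\frac12\}$, so does $\pi$. For each such $q$, the pair $(m+pw,m+qw)$ is an arbitrary pair of points of $\C^n$.
\end{proof}

\begin{thm}\label{main}
There is a polynomial automorphism $\Phi$ of $\C^N$ which maps $\C^n\times\widehat T_\Delta$ onto $\sigma_2(V_\Delta)$ and $\C^n\times\{0\}$ onto $V_\Delta$.
\end{thm}

\begin{proof}
Put $c_d=L_\lambda(s^d)$. Then $c_0=1$, $c_1=0$ and $c_d=c_{d-1}+\lambda c_{d-2}$. Hence $c_2=c_3=\lambda$, and by induction
\begin{equation}\label{bound}
c_d=\lambda+\bigl(\text{an integer combination of the }\lambda^j\text{ with }2\leq j\leq d/2\bigr)
\qquad\text{for } d\geq2 .
\end{equation}
By the binomial theorem,
\begin{equation}\label{binomial}
\psi_\alpha(m,w,\lambda)=m^\alpha+\sum_{\beta\leq\alpha,\ |\beta|\geq2}\binom{\alpha}{\beta}m^{\alpha-\beta}\,c_{|\beta|}\,w^\beta .
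\end{equation}
In particular, the first $n$ coordinates of $\psi$ are $m$.

Put $z_\beta=\lambda w^\beta$ for $\beta\in\Delta_{\geq2}$. If $2\leq j\leq|\beta|/2$, we can split $\beta=\gamma_1+\dots+\gamma_j$ in $\N^n$ with all $|\gamma_i|\geq2$. The $\gamma_i$ lie in $\Delta$ by \eqref{down}, and
\[
\lambda^jw^\beta=z_{\gamma_1}\cdots z_{\gamma_j}.
\]
So, by \eqref{bound}, $c_{|\beta|}w^\beta$ equals $z_\beta$ plus a polynomial in the $z_\gamma$ with $|\gamma|<|\beta|$. For $\alpha\in\Delta_{\geq2}$, formula \eqref{binomial} therefore takes the form
\[
\psi_\alpha=z_\alpha+H_\alpha(m,z),
\]
where the polynomial $H_\alpha$ involves only $m$ and the $z_\gamma$ with $|\gamma|<|\alpha|$.

Fix such polynomials $H_\alpha$, now regard the $z_\alpha$ as independent coordinates, and set $\Phi(m,z)=\bigl(m,(z_\alpha+H_\alpha(m,z))_\alpha\bigr)$. This map is triangular, hence an automorphism of $\C^N$. By construction
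\begin{equation}\label{factor}
\psi(m,w,\lambda)=\Phi\bigl(m,(\lambda w^\alpha)_{\alpha\in\Delta_{\geq2}}\bigr).
\end{equation}
Taking closures of images and using Lemma~\ref{param} proves the first claim. Setting $w=0$ gives $\Phi(m,0)=e(m)$, which proves the second.
\end{proof}

The companion result \cite[Theorem 2.9]{KMZ} is the case of a double root.

\begin{thm}\label{tangent}
The tangential variety of $V_\Delta$ equals $\Phi\bigl(\C^n\times(-\frac14T_\Delta)\bigr)$. Hence it is isomorphic to $\C^n\times T_\Delta$.
\end{thm}

\begin{proof}
For $\lambda=-\frac14$ we divide by $(s-\frac12)^2$, so $L_\lambda(g)=g(\frac12)-\frac12g'(\frac12)$. Thus $\psi(m,w,-\frac14)=e(t)-\frac12\,de_t(w)$ with $t=m+\frac12w$. These are exactly the points on tangent lines, and \eqref{factor} applies.
\end{proof}

\begin{exm}
For the rational normal quartic, $n=1$ and $\Delta=\{0,1,2,3,4\}$. Here $c_4=\lambda+\lambda^2$, so $c_4w^4=z_4+z_2^2$ and
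\[
\Phi(m,z)=(m,\ m^2+z_2,\ m^3+3mz_2+z_3,\ m^4+6m^2z_2+4mz_3+z_4+z_2^2).
\]
In the coordinates $(m,z)$ the secant variety is the hypersurface $z_2z_4=z_3^2$.
\end{exm}

\begin{rem}
In terms of the points $t=m+pw$ and $u=m+qw$ of \eqref{chord}, we have $w=(1-2\pi)(t-u)$ and $\lambda=\pi(1-\pi)/(1-2\pi)^2$. So on the secant variety our $z_\alpha$ agree with the simplicial cumulants of \cite{KMZ}. The proof never needs a formula for $\Phi^{-1}$, and any choice of the splittings of $\beta$ works.
\end{rem}

\section{The secant of the Segre-Veronese variety}\label{sec:SV}

Fix vectors $\mathbf a=(a_1,\dots,a_k)$ and $\mathbf b=(b_1,\dots,b_k)$ of positive integers with $a_1\leq\dots\leq a_k$, and let
\[
X=v_{a_1}(\PP^{b_1})\times\dots\times v_{a_k}(\PP^{b_k})\subset\PP^N .
\]
Put $n=\sum b_i$ and $A=\sum a_i$. For $I\subseteq[k]=\{1,\dots,k\}$ put $a_I=\sum_{i\in I}a_i$. We divide a vector $y\in\R^n$ into $k$ blocks $(y_{i1},\dots,y_{ib_i})$, and write $|y|_i=\sum_jy_{ij}$ and $|y|=\sum_i|y|_i$.

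In the standard affine chart $U=\C^N$, the varieties $X$ and $\sigma_2(X)$ are $V_\Delta$ and $\sigma_2(V_\Delta)$ for
\[
\Delta=\{\alpha\in\N^n:|\alpha|_i\leq a_i\text{ for all }i\}.
\]
The space $\PP^N$ is the projectivization of an irreducible representation of $G=\prod_i GL_{b_i+1}$. Hence the $G$-translates of the hyperplane $\PP^N\setminus U$ have no common point. By Theorem~\ref{main}, $\sigma_2(X)$ is covered by open sets isomorphic to $\C^n\times\widehat T_\Delta$. It is therefore normal, smooth, Gorenstein or $\Q$-Gorenstein exactly when $\widehat T_\Delta$ is.

On $\R\times\R^n$, with coordinates $(h,y)$, consider the linear forms
\[
y_{ij},\qquad r_i=a_ih-|y|_i,\qquad f=|y|-2h .
\]
Let $C$ be the cone on which they are all nonnegative. Note that $h>0$ on $C\setminus\{0\}$. For every $I\subseteq[k]$ we have
\begin{equation}\label{identity}
f+\sum_{i\in I}r_i=(a_I-2)h+\sum_{l\notin I}|y|_l .
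\end{equation}

The following lemma corresponds to \cite[Lemma 3.4]{KMZ}. We prove it with the sorting device of Sturmfels \cite[Chapter 14]{Stu}.

\begin{lem}\label{normal}
The semigroup $C\cap\Z^{n+1}$ is generated by the points $(1,\alpha)$ with $\alpha\in\Delta_{\geq2}$. Hence $\widehat T_\Delta=\operatorname{Spec}\C[C\cap\Z^{n+1}]$, and this variety is normal.
\end{lem}

\begin{proof}
These points lie in $C$. Given a nonzero lattice point $(h,y)\in C$, write $y$ as a sum of unit vectors, listed block by block, and deal them cyclically into $h$ piles. Each pile receives at least $\lfloor|y|/h\rfloor\geq2$ vectors, of which at most $\lceil|y|_i/h\rceil\leq a_i$ come from block $i$. So each pile adds up to an element of $\Delta_{\geq2}$.
\end{proof}

Let $M$ be the lattice of integer points in the linear span of $C$. A \emph{facet form} is a primitive element of the dual lattice $M^*$ which is nonnegative on $C$ and defines a facet. We use two standard facts on normal toric varieties \cite[Theorem 3.2.6 and Propositions 8.2.12, 11.1.2, 11.4.12]{CLS}.
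\begin{itemize}
\item[(T1)] Torus orbits of $\widehat T_\Delta$ correspond to faces $F$ of $C$. The closure of the orbit is cut out by the monomials whose exponents lie outside $F$. The variety is smooth along the orbit if and only if the facet forms vanishing on $F$ are part of a basis of $M^*$.
\item[(T2)] The variety $\widehat T_\Delta$ is Gorenstein (resp.\ $\Q$-Gorenstein) if and only if there is a point of $M$ (resp.\ of $M\otimes\Q$) at which every facet form equals $1$.
\end{itemize}

If $A=1$, then $\widehat T_\Delta$ is a point. If $A=2$, it consists of the $b_1\times b_2$ matrices, or of the symmetric $b_1\times b_1$ matrices, of rank at most one. This is an affine space if some $b_i=1$, and otherwise the vertex is its unique singular point. For $A\geq3$, call an index $i$ \emph{exceptional} if $b_i=1$ and $A-a_i\leq2$.

\begin{prop}\label{facets}
Let $A\geq3$. Then $\dim C=n+1$. The facet forms are $f$, the $r_i$, and the $y_{ij}$ with $i$ not exceptional.
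\end{prop}

\begin{proof}
Take $h=1$, choose real numbers $0<s_i<a_i$ with $\sum s_i>2$, and spread $s_i$ evenly over block $i$. All the forms are positive at this point, so $\dim C=n+1$.

A form defines a facet if we can make it zero while keeping all the others positive. For $f$, scale the $s_i$ so that their sum is $2$. For $r_i$, raise $s_i$ to $a_i$. For $y_{ij}$ with $b_i\geq2$, spread $s_i$ over the rest of the block. For $y_{i1}$ with $b_i=1$ and $A-a_i>2$, take $s_i=0$ and the other $s_l$ close to $a_l$. These forms are primitive, as each has a coefficient $\pm1$.

If $i$ is exceptional, then \eqref{identity} for $I=[k]$ and for $I=[k]\setminus\{i\}$ gives
\begin{equation}\label{redundant}
(A-2)h=f+\sum_lr_l,\qquad y_{i1}=f+\sum_{l\neq i}r_l+(2-A+a_i)h .
\end{equation}
Thus $y_{i1}$ is a nonnegative combination of $f$ and the $r_l$, and its inequality is redundant.
\end{proof}

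\section{Gorenstein singularities of the secant variety}\label{sec:gor}

The classification reduces to the following criterion.

\begin{prop}\label{criterion}
Let $A\geq3$ and $\eta=(k+1)/(A-2)$. Then $\sigma_2(X)$ is $\Q$-Gorenstein if and only if
\[
b_i=\eta a_i-1\qquad\text{for every index $i$ that is not exceptional.}
\]
In that case $\eta a_1\geq2$, and $\sigma_2(X)$ is Gorenstein if and only if $\eta\in\Z$.
\end{prop}

\begin{proof}
We apply (T2). By \eqref{identity} with $I=[k]$, the equations $f=r_1=\dots=r_k=1$ are equivalent to $h=\eta$ and $|y|_i=\eta a_i-1$ for all $i$. If $i$ is exceptional, this only fixes the value of $y_{i1}$. Otherwise we also need $y_{ij}=1$ for all $j$, which is possible exactly when $b_i=\eta a_i-1$. The solution is unique, and it is integral exactly when $\eta$ is. It satisfies $y_{ij}\geq1$ for all $i,j$, by \eqref{redundant} in the exceptional case. Hence $\eta a_1-1\geq1$.
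\end{proof}

\begin{thm}\label{list}
The variety $\sigma_2(X)$ is smooth if and only if $A=1$, or $A=2$ and some $b_i=1$, or $A=3$ and all $b_i=1$.

Suppose that $A=2$ and all $b_i\geq2$. For $\mathbf a=(1,1)$, being Gorenstein and being $\Q$-Gorenstein are both equivalent to $b_1=b_2$. For $\mathbf a=(2)$, the variety is always $\Q$-Gorenstein, and it is Gorenstein if and only if $b_1$ is even.

For $A\geq3$, the left table lists all Gorenstein cases, the smooth ones included. The right table lists all remaining $\Q$-Gorenstein cases.
\[
\begin{array}[t]{c|c|c}
\mathbf a&\eta&\mathbf b\\ \hline
(3)&2&1,\ 5\\
(4)&1&1,\ 3\\
(1,2)&3&\{1,2\}\times\{1,5\}\\
(2,3)&1&(1,1),\ (1,2)\\
(1,1,1)&4&\{1,3\}^3\\
(1,1,2)&2&(1,1,1),\ (1,1,3)\\
(2,2,2)&1&(1,1,1)\\
(1,1,1,1,1)&2&(1,1,1,1,1)
\end{array}
\qquad
\begin{array}[t]{c|c|c}
\mathbf a&\eta&\mathbf b\\ \hline
(a),\ a\geq5&2/(a-2)&1\\
(6)&1/2&2\\
(2,2)&3/2&\{1,2\}^2\\
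(4,4)&1/2&(1,1)
\end{array}
\]
\end{thm}

\begin{proof}
Smoothness for $A\leq2$ was settled in Section~\ref{sec:SV}. For $A\geq3$, the number of facet forms is $n+1$ plus the number of indices that are not exceptional. By (T1), smoothness forces every index to be exceptional, so all $b_i=1$. The facet forms $f,r_1,\dots,r_k$ then have determinant $\pm(A-2)$ by \eqref{identity}, so they are a basis exactly when $A=3$. Conversely, if $A=3$ and all $b_i=1$, every index is exceptional.

Let $A=2$ and all $b_i\geq2$. By \eqref{identity}, $C$ is given by $y\geq0$ and $|y|_i=a_ih$ for all $i$. Each $y_{ij}$ defines a facet and takes the value $1$ on $M$, so these are the facet forms. Criterion (T2) asks for an integral (resp.\ rational) $h$ with $b_i=a_ih$ for all $i$, which gives the stated conditions.

For $A\geq3$ we use Proposition~\ref{criterion}. If $k=1$, its condition is that $b_1=1$ or $b_1=1+4/(a_1-2)$. This gives the four rows with $k=1$. If $k\geq2$, write $A=ka_1+\varepsilon$ with $\varepsilon\geq0$. The inequality $\eta a_1\geq2$ becomes
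\[
(k-1)a_1+2\varepsilon\leq4 .
\]
Its solutions are the eight vectors $\mathbf a$ with $k\geq2$ in the tables, together with $(3,3)$ and $(1,1,1,1)$. The last two have no exceptional index and $\eta a_1\notin\Z$, so they do not occur. For the other eight, the tables record all choices of $b_i=\eta a_i-1$ or, when $A-a_i\leq2$, of $b_i=1$.
\end{proof}

\begin{rem}
This agrees with \cite[Theorems 4.4 and 4.6]{KMZ} up to one small correction. The pairs $(\mathbf a,\mathbf b)=((3),(1))$ and $((1,2),(1,1))$ appear there in the Gorenstein list but not in the smooth list. Both are smooth: their secant varieties are $\PP^3$ and $\PP^5$.
\end{rem}

\section{The singular locus}\label{sec:locus}

Call $I\subseteq[k]$ \emph{critical} if $a_I=2$ and $\sum_{l\notin I}b_l\geq2$. The first condition says that $I$ consists of one index with $a_i=2$ or of two indices with $a_i=1$. For $k\geq4$ it implies the second. To a critical set we attach the Segre product
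\[
Y_I=\sigma_2\Bigl(\prod_{i\in I}v_{a_i}(\PP^{b_i})\Bigr)\times\prod_{l\notin I}v_{a_l}(\PP^{b_l}),
\qquad X\subset Y_I\subset\sigma_2(X).
\]
The next result is a uniform version of \cite[Theorem 5.8 and Corollary 5.10]{KMZ}.

\begin{thm}\label{locus}
The irreducible components of the singular locus of the projective toric variety $\PP(\widehat T_\Delta)$ correspond bijectively to the critical sets. If critical sets exist, the $Y_I$ are the irreducible components of the singular locus of $\sigma_2(X)$. Otherwise $\sigma_2(X)$ is either smooth, in the cases listed in Theorem~\ref{list}, or singular exactly along $X$.
\end{thm}

\begin{proof}
For $A\leq2$ there is no critical set, and $\widehat T_\Delta$ is smooth away from its vertex. In Steps 1 and 2 we therefore assume $A\geq3$. A set $I$ with $a_I=2$ is then critical exactly when no index outside $I$ is exceptional. Call a face of $C$ singular if $\widehat T_\Delta$ is singular along its orbit.

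\emph{Step 1: critical sets give singular faces.} For $I$ critical, let $F_I$ be the face on which $y_{lj}=0$ for all $l\notin I$. Identity \eqref{identity} reads
\[
f+\sum_{i\in I}r_i=\sum_{l\notin I}\sum_jy_{lj}.
\]
All its terms are facet forms, and they all vanish on $F_I$. They are linearly dependent, so $F_I$ is singular by (T1).

\emph{Step 2: every nonzero singular face $F$ lies in some $F_I$.} Let $Z$ be the set of facet forms vanishing on $F$. The forms in the group $\{r_i,y_{i1},\dots,y_{ib_i}\}$ add up to $a_ih$, so at least one of them is not in $Z$. Delete one such form from each group, choosing $r_i$ whenever possible. The remaining forms together with $h$ are a basis of $M^*$ containing $Z\setminus\{f\}$. As $F$ is singular, $f\in Z$.

Put $I=\{i:r_i\in Z\}$ and let $l\notin I$. Every $y_{lj}$ belongs to our basis and has coefficient $1$ in the expansion of $f$. If some $y_{lj}$ were not in $Z$, exchanging it for $f$ would give a basis containing $Z$. So all $y_{lj}$ lie in $Z$, and in particular $l$ is not exceptional. Restricting \eqref{identity} to $F$ now gives $a_I=2$. Hence $I$ is critical and $F\subseteq F_I$.

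The blocks that do not vanish identically on $F_I$ are exactly those in $I$, and distinct critical sets are incomparable. So no $F_I$ contains another, which proves the first claim.

\emph{Step 3: return to $\sigma_2(X)$.} The vertex of the cone $\widehat T_\Delta$ is singular unless the cone is smooth. By Theorem~\ref{main} it corresponds to $X\cap U$. The orbit closure of $F_I$ is parameterized by the points $(\lambda w^\alpha)$ with $w$ supported on the blocks in $I$. By \eqref{factor} and \eqref{chord}, it corresponds to the closure of the union of the lines joining $e(t)$ and $e(u)$, where $t$ and $u$ agree outside these blocks. This is $Y_I\cap U$. The description thus holds on $U$. It holds everywhere because $X$, the $Y_I$ and the singular locus are $G$-invariant, and the translates of $U$ cover $\PP^N$.
\end{proof}

\end{document}
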